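\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand\R{\mathbb R}
\newcommand\dd{\,\mathrm d}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\LL{\mathcal L}

\title{Failure of the Sharp Finsler--Rellich Inequality\\ in Convex Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every positive homogeneous elliptic operator of order $2m$ with constant coefficients satisfies a Rellich inequality in a half-space, with the one dimensional constant and the Finsler distance defined by its symbol. We show that this inequality does not extend to convex regions. For all large even $m$ it fails in a cube of high dimension, by a factor exponential in $m$. We also prove that it does extend, in every order and dimension, when the symbol is strongly convex.
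\end{abstract}

\section{Introduction}

The inequalities of Hardy~\cite{Hardy} and Rellich~\cite{Rellich} on the half-line are the first two members of the family
\begin{equation}\label{eqn:oned}
  \int_0^\infty|u^{(m)}|^2\dd x\ge A(m)\int_0^\infty\frac{|u|^2}{x^{2m}}\dd x,
  \qquad A(m)=\prod_{j=1}^m\big(j-\tfrac12\big)^2,
\end{equation}
where $u\in C_c^\infty((0,\infty))$ and the constant is optimal. Owen~\cite{Owen} proved that if $\Omega\subset\R^N$ is convex and $d$ is the Euclidean distance to its boundary, then
\begin{equation}\label{eqn:poly}
  \ip{(-\Delta)^mu}u\ge A(m)\int_\Omega\frac{|u|^2}{d^{2m}}
\end{equation}
for all $u\in C_c^\infty(\Omega)$. Thus no convex region is worse than a half-space. Remainder terms were added in~\cite{BT,Bar06}, and~\cite{Bar24} surveys the subject.

This paper is concerned with the same question for general elliptic operators. To formulate it we fix some terminology. We write $D=-i\nabla$, we use the unitary Fourier transform, and $\|\cdot\|$ is the $L^2$ norm. A region is a non-empty open proper subset of $\R^N$.

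\begin{definition}
A symbol of order $2m$ is a real homogeneous polynomial $H$ of degree $2m$ on $\R^N$ which is positive away from the origin. Its quadratic form is
\[ Q_H(u)=\ip{H(D)u}u=\int_{\R^N}H(\xi)|\hat u(\xi)|^2\dd\xi. \]
\end{definition}

\begin{definition}\label{def:dist}
The norm associated with $H$ and the Finsler distance to the boundary of a region $\Omega$ are
\[ |x|_H=\sup_{\xi\ne0}\frac{x\cdot\xi}{H(\xi)^{1/2m}},\qquad
   d_H(x)=\min\{|x-y|_H:y\notin\Omega\}. \]
We denote by $C_H(\Omega)$ the largest $C$ such that $Q_H(u)\ge C\int_\Omega|u|^2d_H^{-2m}$ for all $u\in C_c^\infty(\Omega)$.
\end{definition}

It makes no difference whether $u$ is real or complex, since $Q_H(u)=Q_H(\operatorname{Re}u)+Q_H(\operatorname{Im}u)$. The constant $C_H(\Omega)$ is unchanged when $H$ and $\Omega$ are subjected to the same affine change of variables.

Barbatis and Paschalis~\cite{BP} initiated the study of these constants. They settled the case of a half-space, in which the Finsler--Rellich inequality
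\begin{equation}\label{eqn:FR}
  Q_H(u)\ge A(m)\int_\Omega\frac{|u|^2}{d_H^{2m}}
\end{equation}
holds for every symbol. For general convex regions they obtained estimates which improve on a direct comparison with~\eqref{eqn:poly}, but which leave undecided whether~\eqref{eqn:FR} is true. It is true when $m=1$, by a linear change of variables, and it reduces to~\eqref{eqn:poly} when $H(\xi)=|\xi|^{2m}$.

We answer the question in the negative. Theorem~\ref{thm:main} provides an absolute constant $c>0$ such that, for every sufficiently large even $m$ and all large $N$, some symbol of order $2m$ satisfies
\begin{equation}\label{eqn:fail}
  C_H\big((0,1)^N\big)\le e^{-cm}A(m).
\end{equation}
The same happens in some regions with smooth, positively curved boundary. On the positive side, Corollary~\ref{cor:strong} establishes~\eqref{eqn:FR} in all convex regions, for every $m$ and $N$, when $H$ is strongly convex in the sense of Evgrafov and Postnikov~\cite{EP}. This is the condition familiar from sharp heat kernel bounds; see~\cite{Bar01}.

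A second candidate for a generalization of~\eqref{eqn:poly} is
\begin{equation}\label{eqn:normal}
  Q_H(u)\ge A(m)\int_\Omega H(\nabla d)\frac{|u|^2}{d^{2m}}.
\end{equation}
This also holds in half-spaces for all symbols, and in convex regions for strongly convex symbols. In Theorem~\ref{thm:four} we show that it fails for operators of order four, even if $A(2)$ is replaced by an arbitrarily small number.

The counterexamples exploit the large number of faces of a cube. A test function which is very unlikely to be near any given face can still be likely to be near one of them. For the symbol $\sum_j\xi_j^{2m}$ each face contributes separately to $Q_H$, and nothing is gained. We add auxiliary variables in such a way that most of this contribution is paid only once for a whole block of faces. Section~\ref{sec:product} describes this device, and Section~\ref{sec:profile} constructs the one dimensional function to which it is applied.

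\section{The Inequality for Strongly Convex Symbols}

Given a symbol $H$, there is a unique linear functional $\LL$ on the homogeneous polynomials of degree $2m$ in a variable $v\in\R^N$ such that
\begin{equation}\label{eqn:L}
  \LL\big[(v\cdot\xi)^{2m}\big]=H(\xi)\qquad\text{for all }\xi\in\R^N.
\end{equation}
Indeed, if $H(\xi)=\sum_{|\gamma|=2m}\frac{(2m)!}{\gamma!}b_\gamma\xi^\gamma$ then $\LL[v^\gamma]=b_\gamma$.

\begin{definition}
The symbol $H$ is strongly convex if the matrix $(b_{\alpha+\beta})_{|\alpha|=|\beta|=m}$ is positive semi-definite. Equivalently, $\LL[p^2]\ge0$ for every real homogeneous polynomial $p$ of degree $m$.
\end{definition}

The functional $\LL$ need not be integration against a positive measure; see Reznick~\cite{Reznick}. Nevertheless it can take the place of the average over directions used by Davies~\cite{Davies} and Owen~\cite{Owen}. The reason is that each step in the iterative proof of~\eqref{eqn:oned} has a remainder which is a sum of squares.

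\begin{lemma}\label{lem:step}
Let $v\in\R^N$ and let a prime denote $v\cdot\nabla$. Suppose that $y$ is real, smooth and compactly supported, and that $\psi$ is smooth and positive near its support. Put $s=\psi'/\psi$ and $a=j+\frac12$, where $j\ge0$ is an integer. Then
\[
  \int s^{2j}(y')^2-a^2\int s^{2j+2}y^2
  =\int s^{2j}(y'-asy)^2+2a^2\int\frac{-\psi''}{\psi}\,s^{2j}y^2.
\]
\end{lemma}

\begin{proof}
Since $s'=\psi''/\psi-s^2$, we have
\[
  s^{2j}(y'-asy)^2+a(s^{2j+1}y^2)'
  =s^{2j}(y')^2-a^2s^{2j+2}y^2+2a^2\frac{\psi''}\psi s^{2j}y^2.
\]
The second term on the left has integral zero.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $H$ be strongly convex, and let $\psi$ be a positive concave function on a convex region $\Omega$. Then for all $u\in C_c^\infty(\Omega)$,
\[ Q_H(u)\ge A(m)\int_\Omega H(\nabla\psi)\frac{|u|^2}{\psi^{2m}}. \]
\end{theorem}

\begin{proof}
We may assume that $u$ is real. We may also assume that $\psi$ is smooth near the support of $u$, because its mollifications are concave there and their gradients converge boundedly almost everywhere. For $0\le j\le m$ define
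\[ W_j=\int_\Omega\LL\Big[\Big(\frac{v\cdot\nabla\psi}\psi\Big)^{2j}\big((v\cdot\nabla)^{m-j}u\big)^2\Big]\dd x. \]
By~\eqref{eqn:L} and Plancherel's theorem, $W_0=Q_H(u)$ and $W_m=\int H(\nabla\psi)u^2\psi^{-2m}$.

Take $y=(v\cdot\nabla)^{m-j-1}u$ in Lemma~\ref{lem:step}. At each point $x$, every integrand is then homogeneous of degree $2m$ in $v$. The first integrand on the right is a square. The second is a sum of squares, since $-\psi''$ is a non-negative quadratic form in $v$. Applying $\LL$ gives $W_j\ge(j+\frac12)^2W_{j+1}$ for $0\le j<m$, and the theorem follows.
\end{proof}

\begin{corollary}\label{cor:strong}
If $H$ is strongly convex, then~\eqref{eqn:FR} and~\eqref{eqn:normal} hold in every convex region.
\end{corollary}

\begin{proof}
The distance to the complement of a convex region, measured in any norm, is concave in that region. The choice $\psi=d$ gives~\eqref{eqn:normal}.

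For $\psi=d_H$, let $x$ be a point of differentiability and let $y\notin\Omega$ satisfy $|x-y|_H=d_H(x)$. Then $d_H(y+t(x-y))=t\,d_H(x)$ for $0\le t\le1$, so
\[ |x-y|_H=\nabla d_H(x)\cdot(x-y)\le H(\nabla d_H(x))^{1/2m}|x-y|_H. \]
Hence $H(\nabla d_H)\ge1$ almost everywhere, which gives~\eqref{eqn:FR}.
\end{proof}

\begin{note}\label{note:half}
For comparison we explain why no hypothesis on $H$ is needed in the half-space $\{x_1>0\}$, the case treated in~\cite{BP}. For fixed $\xi'\ne0$ write $H(\xi_1,\xi')=H(e_1)|b(\xi_1)|^2$, where $b$ is monic with all its zeros in the upper half-plane. If $\tilde u$ is the Fourier transform of $u$ in $x'$, then $|\tilde u|$ is bounded by the $m$-fold primitive of $|b(D_1)\tilde u|$. Inequality~\eqref{eqn:oned} extends to such primitives and yields~\eqref{eqn:normal}. This implies~\eqref{eqn:FR}, because $d_H\ge H(e_1)^{-1/2m}x_1$.

The last inequality is an equality when $H$ is convex, and in particular when it is strongly convex. Test functions which vary slowly in $x'$ therefore show that the constant in Corollary~\ref{cor:strong} is optimal.
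\end{note}

\section{Product Test Functions}\label{sec:product}

From now on we fix a real function $\beta\in C_c^\infty((-1,1))$ with $\|\beta\|=1$. The letter $C$ denotes positive absolute constants, which may change from line to line.

The first lemma joins $k$ copies of an approximate solution of an evolution equation by giving them a common time variable. The point is that the cost of localizing in time does not grow with $k$. The normalization is the one used in the Dirac--Frenkel variational principle; see~\cite{Lubich}.

\begin{lemma}\label{lem:block}
Let $P$ be a real polynomial in one variable and let $I$ be an open interval. Let $h(t,x)$ be smooth on $[-T,T]\times\R$ and vanish for $x$ outside a compact subset of $I$, with $h(t)\ne0$ for each $t$. Put $R=(i\partial_t-P(D))h$, and define $f=e^{\omega(t)}h$ by
\begin{equation}\label{eqn:omega}
  e^{\omega(0)}=\|h(0)\|^{-1},\qquad \omega'=i\frac{\ip Rh}{\|h\|^2}.
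\end{equation}
Then $\|f(t)\|=1$ for all $t$. For each $k\ge1$ the function
\[ U(t,x_1,\dots,x_k)=T^{-1/2}\beta(t/T)\prod_{j=1}^kf(t,x_j) \]
belongs to $C_c^\infty((-T,T)\times I^k)$, has norm one, and satisfies
\begin{equation}\label{eqn:block}
  \Big\|\Big(i\partial_t-\sum_{j=1}^kP(D_j)\Big)U\Big\|^2
  \le\frac{\|\beta'\|^2}{T^2}+k\sup_t\frac{\|R(t)\|^2}{\|h(t)\|^2}.
\end{equation}
If moreover $J\subseteq I$ and $\int_J|h(t)|^2\ge p\|h(t)\|^2$ for all $t$, then the integral of $|U|^2$ over the set where no $x_j$ lies in $J$ is at most $(1-p)^k$.
\end{lemma}

\begin{proof}
Inner products are linear in the first argument. By~\eqref{eqn:omega},
\[ \tilde R:=(i\partial_t-P(D))f=e^\omega\Big(R-\frac{\ip Rh}{\|h\|^2}h\Big) \]
is orthogonal to $f$ for each $t$. Thus $\ip{i\partial_tf}f=\ip{P(D)f}f$ is real, and $\|f(t)\|$ is constant. It follows that $|e^\omega|=\|h\|^{-1}$ and $\|\tilde R\|\le\|R\|/\|h\|$.

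The function on the left of~\eqref{eqn:block} is
\[ iT^{-3/2}\beta'(t/T)\prod_jf(t,x_j)+T^{-1/2}\beta(t/T)\sum_{j}\tilde R(t,x_j)\prod_{l\ne j}f(t,x_l). \]
For fixed $t$ these $k+1$ terms are mutually orthogonal in $L^2(\R^k)$, which proves~\eqref{eqn:block}. The last assertion holds because $\prod_j|f(t,x_j)|^2$ is a product of probability densities, each giving mass at least $p$ to $J$.
\end{proof}

The polynomials which arise in this way are neither homogeneous nor elliptic. One further variable removes both defects.

\begin{lemma}\label{lem:homog}
Let $q\ge0$ be a polynomial of degree at most $2m$ on $\R^{N-1}$, and let $\tilde q(\xi_0,\zeta)=\xi_0^{2m}q(\zeta/\xi_0)$ be its homogenization. Let $u\in C_c^\infty(\R^{N-1})$. Then there are a symbol $H\ge\tilde q$ of order $2m$ on $\R^N$ and a number $S>0$ such that
\[ \tilde u(x_0,z)=S^{-1/2}\beta(x_0/S)e^{ix_0}u(z) \]
satisfies $Q_H(\tilde u)\le\int q|\hat u|^2+1$.
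\end{lemma}

\begin{proof}
The polynomial $\tilde q$ is non-negative, so $H=\tilde q+\varepsilon(\xi_0^2+|\zeta|^2)^m$ is a symbol for every $\varepsilon>0$. We have
\[ Q_H(\tilde u)=\iint H(1+s/S,\zeta)\,|\hat\beta(s)|^2|\hat u(\zeta)|^2\dd s\dd\zeta. \]
As $S\to\infty$ this tends to $\int q|\hat u|^2+\varepsilon\int(1+|\zeta|^2)^m|\hat u|^2$. Choose $\varepsilon$ small and then $S$ large.
\end{proof}

\section{A One Dimensional Profile}\label{sec:profile}

In this section and the next, $m=2\ell\ge4$ is even and
\[ P(\xi)=(1+\xi^2)^\ell,\qquad M=10^{5m}. \]
We shall construct a function on the half-line which has more mass near the origin than its high frequencies would allow if~\eqref{eqn:oned} applied to them alone. The price is a large low frequency part further out. This is a form of superoscillation~\cite{Berry}.

Let $E$ be the $\ell$-fold convolution of $1_{(0,\infty)}\sinh x$ with itself. It is the fundamental solution of $(\partial_x^2-1)^\ell=(-1)^\ell P(D)$ which vanishes for $x<0$. Expanding its Laplace transform $(s^2-1)^{-\ell}$ in powers of $1/s$ shows that
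\begin{equation}\label{eqn:series}
  E(x)=\sum_{j=0}^\infty\binom{\ell+j-1}j\frac{x^{m-1+2j}}{(m-1+2j)!},\qquad x\ge0.
\end{equation}
In particular $E$ is non-decreasing.

\begin{lemma}\label{lem:E}
For $0\le x\le m$,
\begin{equation}\label{eqn:Elower}
  E(x)\ge\frac12\,\frac{x^{m-1}}{(m-1)!}\,e^{x^2/8m}.
\end{equation}
For $0<x\le2m$ and $0\le j\le2m$,
\begin{equation}\label{eqn:Eupper}
  0\le E^{(j)}(x)\le(4e^5)^m.
\end{equation}
\end{lemma}

\begin{proof}
For $j\le\ell$ we have $\binom{\ell+j-1}j\ge\ell^j/j!$ and $(m-1+2j)!\le(m-1)!\,(2m)^{2j}$. With $y=x^2/8m$, the series~\eqref{eqn:series} therefore gives
\[ E(x)\ge\frac{x^{m-1}}{(m-1)!}\sum_{j\le\ell}\frac{y^j}{j!}. \]
If $x\le m$ then $y\le\ell/4$, so $\sum_{j>\ell}y^j/j!\le(y/\ell)e^y\le e^y/4$. This proves~\eqref{eqn:Elower}.

Since $\sinh x\le xe^x$, we have $E(x)\le x^{m-1}e^x/(m-1)!$. Together with $m^m/m!\le e^m$ this yields $E(4m)\le(4e^5)^m$. All derivatives of $E$ are non-negative on $(0,\infty)$, so Taylor's formula at $x$ gives
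\[ E(4m)\ge E^{(j)}(x)\frac{(2m)^j}{j!}\ge E^{(j)}(x) \]
in the stated range.
\end{proof}

\begin{lemma}\label{lem:profile}
There are real functions $\phi,\rho,w\in C_c^\infty((0,3m))$ such that $P(D)\phi=\rho+w$, the function $w$ vanishes on $(0,m)$, and
\begin{equation}\label{eqn:norms}
  \|\rho\|^2\le2,\qquad1\le\|\phi\|\le M,\qquad\|w\|\le M,\qquad\|P(D)w\|\le M.
\end{equation}
Moreover, for $2\le\delta\le m$,
\begin{equation}\label{eqn:mass}
  \int_0^\delta\phi^2\ge\frac{(\delta-2)^{2m-2}}{4\,(m-1)!^2}\,e^{(\delta-2)^2/4m}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $r\in C_c^\infty((0,1))$ with $r\ge0$, $\int r=1$ and $\|r\|^2\le2$. Choose also $\eta\in C_c^\infty((-\frac14,\frac14))$ with $\eta\ge0$, $\int\eta=1$ and $\int|\eta'|\le5$. As in~\cite[Section 1.3]{Hormander}, let $\chi$ be the convolution of $1_{(-\infty,3m/2)}$ with $2m$ copies of $\eta$. Then $\chi=1$ on $(-\infty,m]$, $\chi=0$ on $[2m,\infty)$, and $|\chi^{(j)}|\le5^j$ for $j\le2m$. Put
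\[ \phi=\chi\cdot(E*r),\qquad\rho=(-1)^\ell r,\qquad w=P(D)\phi-\rho. \]
Since $P(D)(E*r)=\rho$, the function $w$ is supported in $[m,2m]$, where it equals $P(D)\phi$.

By~\eqref{eqn:Eupper} and Leibniz's rule, on $[m,2m]$ we have
\[ |\phi^{(j)}|\le6^j(4e^5)^m\le(144e^5)^m,\qquad j\le2m. \]
The absolute values of the coefficients of $P$, and of $P^2$, have sum at most $2^m$. Hence $|w|$ and $|P(D)w|$ are at most $(288e^5)^m$. The same bound holds for $|\phi|$ everywhere, because $0\le\phi\le E(2m)$. These functions are supported in $[0,2m]$, and $\sqrt{2m}\,(288e^5)^m\le(576e^5)^m\le M$. This gives the upper bounds in~\eqref{eqn:norms}.

For $x\le m$ we have $\phi(x)\ge E(x-1)$. Integrating over $(\delta-1,\delta)$ gives $\int_0^\delta\phi^2\ge E(\delta-2)^2$, and~\eqref{eqn:mass} follows from~\eqref{eqn:Elower}. Taking $\delta=m$ and using the first term of~\eqref{eqn:series} gives $\|\phi\|\ge(m-2)^{m-1}/(m-1)!\ge1$.
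\end{proof}

\section{Failure of the Finsler--Rellich Inequality}

The exponential factor in~\eqref{eqn:mass} is the source of the gain in~\eqref{eqn:fail}. To make use of it we must remove the contribution of $w$ from the quadratic form, and Lemma~\ref{lem:block} allows us to do so.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$, $K$ and $m_0$ with the following property. For every even $m\ge m_0$ and every $N\ge K^m$ there is a symbol $H$ of order $2m$ on $\R^N$ such that
\[ C_H\big((0,1)^N\big)\le e^{-cm}A(m). \]
\end{theorem}

\begin{proof}
\emph{Step 1: parameters.} Put
\[ \theta=\tfrac13\,10^{-65},\qquad\kappa=\theta^2/5,\qquad\delta=\theta m,\qquad g=A(m)^{1/2}\delta^{-m}. \]
We have $\frac14(m-1)!^2\le A(m)\le m^{2m}$ and $m!\ge(m/e)^m$. Thus for large $m$,
\begin{equation}\label{eqn:g}
  M^{13}=(3\theta)^{-m}\le g\le\theta^{-m}.
\end{equation}
Let $\phi,\rho,w$ be as in Lemma~\ref{lem:profile}. By~\eqref{eqn:mass},
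\[ g^2\int_0^\delta\phi^2\ge\frac1{16\theta^2m^2}\Big(1-\frac2{\theta m}\Big)^{2m}e^{\theta^2m/4-\theta}. \]
The middle factor tends to $e^{-4/\theta}$ as $m\to\infty$. We may therefore choose $m_0$ so that
\begin{equation}\label{eqn:gain}
  g^2\int_0^\delta\phi^2\ge e^{\kappa m}
\end{equation}
for $m\ge m_0$. Define
\[ p=\frac{e^{\kappa m}}{2g^2\|\phi\|^2},\qquad k=M^5,\qquad B=\Big\lceil\frac1{kp}\Big\rceil. \]
Then $Bkp\ge1$. From $B\le1+1/kp$, \eqref{eqn:norms} and~\eqref{eqn:g} we obtain
\begin{equation}\label{eqn:B}
  B\le\frac{3g^2}{M^3},\qquad\frac{Bk}{\|\phi\|^2}\le2g^2e^{-\kappa m}+k\le3g^2e^{-\kappa m}.
\end{equation}

\emph{Step 2: one block.} Apply Lemma~\ref{lem:block} with $I=(0,3m)$, $T=1/M$ and
\[ h(t)=\phi-itw. \]
The term $w$ cancels from the residual:
\[ R=w-P(D)\phi+itP(D)w=-\rho+itP(D)w. \]
Since $\phi,\rho,w$ are real, \eqref{eqn:norms} shows that for $|t|\le T$,
\begin{equation}\label{eqn:hR}
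  1\le\|\phi\|^2\le\|h\|^2\le2\|\phi\|^2,\qquad\|R\|^2\le3,\qquad
  \|\partial_th\|,\ \|\partial_tR\|\le M.
\end{equation}
The resulting function $U$ therefore satisfies
\begin{equation}\label{eqn:U1}
  \Big\|\Big(i\partial_t-\sum_{j=1}^kP(D_j)\Big)U\Big\|^2\le CM^2+\frac{3k}{\|\phi\|^2}.
\end{equation}
On $J=(0,\delta)$ we have $h=\phi$. By~\eqref{eqn:gain} and~\eqref{eqn:hR}, $\int_J|h|^2\ge p\|h\|^2$, so the last assertion of Lemma~\ref{lem:block} applies.

We also need to bound two time derivatives of $U$. From~\eqref{eqn:omega} and~\eqref{eqn:hR} we get $|\omega'|\le2$ and $|\omega''|\le7M$. Since $\partial_t^2h=0$ and $|e^\omega|=\|h\|^{-1}$, it follows that
\[ \|\partial_tf\|\le2+M\le2M,\qquad\|\partial_t^2f\|\le7M+4+4M\le M^2. \]
The first two time derivatives of $\prod_jf(t,x_j)$ thus have norms at most $2kM$ and $4k^2M^2$. Hence
\begin{equation}\label{eqn:U2}
  \|\partial_t^2U\|^2\le Ck^4M^4=CM^{24}.
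\end{equation}

\emph{Step 3: the symbol.} Take $B$ blocks of variables $(t_b,x_{b1},\dots,x_{bk})$, with dual variables $(\tau_b,\xi_{b1},\dots,\xi_{bk})$, and put
\[ u=\prod_{b=1}^BU(t_b,x_{b1},\dots,x_{bk}). \]
By~\eqref{eqn:g} and~\eqref{eqn:B}, the number $N_0=1+B(k+1)$ is at most $K^m$ for an absolute constant $K$. If $N>N_0$ we introduce $N-N_0$ further variables $y_l$ and multiply $u$ by $\prod_l\beta(y_l)$. In either case $u\in C_c^\infty(\R^{N-1})$ and $\|u\|=1$. Define
\[ q=G+\sum_{b=1}^B\Big(2(\tau_b+\Sigma_b)^2+\frac{\tau_b^4}G\Big),\qquad
   \Sigma_b=\sum_{j=1}^kP(\xi_{bj}),\qquad G=gM^{12}. \]
This is a positive polynomial of degree $2m$. Since $P(\xi)\ge\xi^m\ge0$, for every $b$ and $j$ we have
\begin{equation}\label{eqn:dom}
  \xi_{bj}^{2m}\le\Sigma_b^2\le2(\tau_b+\Sigma_b)^2+2\tau_b^2\le q.
\end{equation}
Notice that a single constant $G$ serves for all of the blocks.

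The operator in~\eqref{eqn:U1} has Fourier multiplier $-(\tau_b+\Sigma_b)$ when it acts on the $b$-th block. Using~\eqref{eqn:U1} and~\eqref{eqn:U2}, and then~\eqref{eqn:B} and~\eqref{eqn:g}, we find that
\begin{align*}
  \int q|\hat u|^2&\le G+CBM^2+\frac{6Bk}{\|\phi\|^2}+\frac{CBM^{24}}G\\
  &\le gM^{12}+\frac{Cg^2}M+18g^2e^{-\kappa m}+CgM^9\\
  &\le Cg^2e^{-\kappa m}.
\end{align*}
Lemma~\ref{lem:homog} now provides a symbol $H\ge\tilde q$ and a function $\tilde u$ of norm one with
\begin{equation}\label{eqn:upper}
  Q_H(\tilde u)\le Cg^2e^{-\kappa m}.
\end{equation}
By~\eqref{eqn:dom} and homogeneity, $H\ge\xi_{bj}^{2m}$ wherever $\xi_0\ne0$, and hence on all of $\R^N$.

\emph{Step 4: the distance.} The function $\tilde u$ has compact support in the box
\[ \Omega=\{|x_0|<S,\ |t_b|<1,\ 0<x_{bj}<3m,\ |y_l|<1\text{ for all }b,j,l\}. \]
If $e_{bj}$ is the unit vector in the direction of $x_{bj}$, then $H\ge\xi_{bj}^{2m}$ gives $|e_{bj}|_H\le1$. Moving from $x\in\Omega$ to the face $x_{bj}=0$ in that direction, we see that
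\[ d_H(x)\le\min_{b,j}x_{bj}. \]
By Lemma~\ref{lem:block}, the integral of $|\tilde u|^2$ over the set where every $x_{bj}\ge\delta$ is at most $(1-p)^{Bk}\le e^{-1}$. Therefore
\begin{equation}\label{eqn:lower}
  A(m)\int_\Omega\frac{|\tilde u|^2}{d_H^{2m}}\ge\frac{A(m)}{2\delta^{2m}}=\frac{g^2}2.
\end{equation}
Comparing~\eqref{eqn:upper} with~\eqref{eqn:lower} gives $C_H(\Omega)\le Ce^{-\kappa m}A(m)$. We take $c=\kappa/2$, increase $m_0$ to absorb $C$, and map $\Omega$ affinely onto the unit cube.
\end{proof}

\begin{corollary}
The cube in Theorem~\ref{thm:main} may be replaced by a bounded convex region with smooth boundary of positive Gauss curvature.
\end{corollary}

\begin{proof}
Choose such a region inside the box $\Omega$ and containing the support of $\tilde u$. Passing to a smaller region decreases $d_H$, so~\eqref{eqn:lower} remains valid, and~\eqref{eqn:upper} is unaffected.
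\end{proof}

\begin{note}
The constants have been chosen for ease of verification, and the resulting $m_0$ is enormous. The parity of $m$ is needed because~\eqref{eqn:dom} requires a non-negative polynomial $P$ of degree $m$. We do not know whether~\eqref{eqn:FR} can fail when $m$ is odd, when $m=2$, or when the symbol is convex without being strongly convex.
\end{note}

\section{Operators of Order Four}

For inequality~\eqref{eqn:normal} it is enough to control $H$ on the normals to the faces, so that~\eqref{eqn:dom} is not needed. A single block then suffices, and we can use a Gaussian solution of the free Schr\"odinger equation.

\begin{theorem}\label{thm:four}
For every $\varepsilon>0$ there are a dimension $N$, a symbol $H$ of order four on $\R^N$, a box $\Omega\subset\R^N$ and a function $u\in C_c^\infty(\Omega)$ such that
\[ Q_H(u)<\varepsilon\int_\Omega H(\nabla d)\frac{|u|^2}{d^4}. \]
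\end{theorem}

\begin{proof}
Let $L\ge16$, and put $a=L+L^{-3/4}$ and $T=1/L$. The function
\[ \Gamma(t,x)=(1+2it)^{-1/2}\exp\Big(-\frac{x^2}{2(1+2it)}\Big) \]
satisfies $(i\partial_t+\partial_x^2)\Gamma=0$ and $|\partial_x\Gamma|\le|x||\Gamma|$. For $|t|\le T$ and $|x|\le a$ we have $4t^2x^2\le16$, and hence
\[ C^{-1}e^{-x^2}\le|\Gamma(t,x)|^2\le Ce^{-x^2}. \]
Choose $\chi\in C_c^\infty((-a,a))$ with $\chi=1$ for $|x|\le a-1/L$ and $|\chi^{(j)}|\le CL^j$ for $j\le2$. We apply Lemma~\ref{lem:block} with $P(\xi)=\xi^2$, $h=\chi\Gamma$ and $J=(L,L+1/L)$.

The norm $\|h\|$ is bounded above and below by absolute constants, and $\chi=1$ on $J$. We may therefore take $p=(CL)^{-1}e^{-L^2}$. The residual $R=\chi''\Gamma+2\chi'\partial_x\Gamma$ is supported where $a-1/L\le|x|\le a$, so
\[ \|R\|^2\le CL^3e^{-a^2}\le CL^3e^{-L^2-2L^{1/4}}. \]
With $k=\lceil1/p\rceil$ and $q=(\tau+\xi_1^2+\dots+\xi_k^2)^2$, inequality~\eqref{eqn:block} becomes
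\[ \int q|\hat U|^2\le CL^2+CL^4e^{-2L^{1/4}}\le CL^2. \]
Lemma~\ref{lem:homog} gives a symbol $H\ge(\xi_0\tau+\xi_1^2+\dots+\xi_k^2)^2$ on $\R^{k+2}$ and a function $u=\tilde U$ of norm one with $Q_H(u)\le CL^2$.

Let $\Omega=\{|x_0|<S+a,\ |t|<1+a,\ |x_j|<a\text{ for }1\le j\le k\}$. On the support of $u$ the nearest face is one of the faces $x_j=\pm a$ with $j\ge1$, so $H(\nabla d)\ge1$ almost everywhere there. If one of $x_1,\dots,x_k$ lies in $J$ then $d\le L^{-3/4}$. This set carries at least $1-(1-p)^k\ge\frac12$ of the mass of $|u|^2$. Hence
\[ \int_\Omega H(\nabla d)\frac{|u|^2}{d^4}\ge\frac{L^3}2, \]
and the theorem follows on taking $L$ large.
\end{proof}

\end{document}
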